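\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\setlist[enumerate,1]{label=(\roman*)}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\kf}{\mathtt{k}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A renewal approach to refracted L\'evy processes\\ in a half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Samanta and Watson on refracted L\'evy
processes killed below a level and at state-dependent rate. The decay rate, the
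invariant function and measure, and exponential convergence to the Yaglom limit
are all obtained from one renewal equation for the excursions from zero. The
proof needs only a weak form of one of the five original assumptions on the
jumps, and it gives explicit weight functions.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $V$ be a Markov process which is killed at a time $\tau_\partial$. If the law
of $V_t$ given $\{t<\tau_\partial\}$ converges as $t\to\infty$, and the limit is the
same for every starting point, then this limit is called the \emph{Yaglom limit}
of $V$. Samanta and Watson \cite{SW} recently found it for refracted L\'evy
processes in a half-line, and showed that it is approached exponentially fast.
Our purpose is to give a simpler proof of their theorem. We first describe the model.

Let $X$ and $Y$ be \emph{spectrally negative L\'evy processes}: they have no
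positive jumps, and their paths are not monotone. We write
$\psi_X(\theta)=\log\E_0[e^{\theta X_1}]$ for the Laplace exponent of $X$, $\Pi_X$ for
its L\'evy measure, and $\Phi_X(q)$ for the largest root of $\psi_X(\theta)=q$.
The $q$-scale function $W_X^{(q)}$ vanishes on $(-\infty,0)$, is continuous on
$[0,\infty)$, and has Laplace transform $1/(\psi_X-q)$. The same notation is used for $Y$.

The \emph{refracted L\'evy process} $U$ moves as $X$ in the positive half-line and
as $Y$ in the negative one. It was constructed in this generality by Noba and
Yano \cite{NY}, following Kyprianou and Loeffen \cite{KL}. Its passage times are
$\tau_a^+=\inf\{t\ge0:U_t>a\}$ and $\tau_a^-=\inf\{t\ge0:U_t<a\}$. Fix $b<0$ and
$q_X,q_Y\ge0$, and put $\kf=q_X\Ind_{[0,\infty)}+q_Y\Ind_{(-\infty,0)}$. Let $V$ be the process
$U$ killed at rate $\kf(U_t)$, let $\zeta$ be its lifetime, and set
$\tau_\partial=\tau_b^-\wedge\zeta$. The semigroup of interest is
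\[
 Q_tf(x)=\E_x[f(V_t);\,t<\tau_\partial]=\E_x[M_tf(U_t)],
 \qquad
 M_t=e^{-\int_0^t\kf(U_s)\,ds}\,\Ind_{\{t<\tau_b^-\}}.
\]

Our assumptions are the following.
\begin{enumerate}
\item[(W)] The Gaussian coefficient of $X$ is zero.
\item[(R)] $\psi_X'(0+)<0$, so that $X$ drifts to $-\infty$.
\item[(A)] $\Pi_X$ has a non-zero absolutely continuous part $\pi_X(z)\,dz$.
\end{enumerate}
Assumptions (W) and (R) are those of \cite{SW}. In place of (A), that work has five
conditions (A1)--(A5) on the supports and densities of $\Pi_X$ and $\Pi_Y$. One of
them, (A4), asks that $\pi_X$ be bounded away from zero on some interval, and so
implies (A). The role of (A) is to rule out lattice behaviour of the return times
to zero.

By (R), $\psi_X$ attains its minimum at a positive point, and
$\kappa:=q_X-\inf\psi_X$ is positive. For $q>-\kappa$, we abbreviate
\[
 \phi_q=\Phi_X(q+q_X),\qquad w_q=W_Y^{(q+q_Y)},\qquad
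 K_q(du,dv)=e^{-\phi_qv}\,\tilde\Pi_X(du,dv),
\]
where $\tilde\Pi_X(du,dv)=\Ind_{\{u<0<v\}}\Pi_X(du-v)\,dv$. The function $q\mapsto\phi_q$ is
positive and real-analytic on $(-\kappa,\infty)$. For $q\ge0$ and $y<0$, define as in \cite{SW}
\begin{equation}\label{eq:D}
 D^{(q)}(y)=\frac{q+q_X}{\phi_q}\,w_q(-y)+\iint\bigl(w_q(-y)-w_q(u-y)\bigr)K_q(du,dv).
\end{equation}
The \emph{scale function} of $V$ is $W_V^{(q)}(x,b)=w_q(x-b)$ for $x\le0$, and for $x>0$ it is
\begin{multline}\label{eq:WV}
 W_V^{(q)}(x,b)=\frac{q+q_X}{\phi_q}\,W_X^{(q+q_X)}(x)\,w_q(-b)\\
 +\iint\Bigl(e^{-\phi_qv}W_X^{(q+q_X)}(x)\,w_q(-b)-W_X^{(q+q_X)}(x-v)\,w_q(u-b)\Bigr)\tilde\Pi_X(du,dv).
\end{multline}
For negative $q$, both functions are defined by analytic continuation; we will
construct the continuation as far as it is needed. The decay rate will be
\[
 \sigma=\sigma(b)=\inf\{p\ge0:D^{(-p)}(b)=0\}.
\]
Finally, for a signed measure $m$ we write $mf=\int f\,dm$ and
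$\|m\|_{\mathrm{TV}(\psi)}=\sup_{|f|\le\psi}|mf|$.

\begin{theorem}\label{thm:main}
Suppose that \textup{(W)}, \textup{(R)} and \textup{(A)} hold, and that $\sigma<q_X-\inf\psi_X$.
\begin{enumerate}
\item We have $\sigma>0$ and $W_V^{(-\sigma)}(x,b)>0$ for all $x>b$. The measure
\[
 \nu(dy)=\Bigl(D^{(-\sigma)}(y)\Ind_{(b,0)}(y)+e^{-\Phi_X(q_X-\sigma)y}\Ind_{(0,\infty)}(y)\Bigr)dy
\]
is positive, non-zero and finite.
\item For all $t\ge0$, all $x>b$ and all bounded measurable $f$,
\[
 Q_tW_V^{(-\sigma)}(\cdot,b)(x)=e^{-\sigma t}W_V^{(-\sigma)}(x,b)
 \qquad\text{and}\qquad \nu Q_tf=e^{-\sigma t}\nu f.
\]
\item Take any $\theta>0$ with $\psi_X(\theta)<q_X-\sigma$, for instance the minimiser of $\psi_X$, and let
\[
 \psi_1(x)=e^{\theta x},\qquad \psi_2(x)=\P_x(V\text{ visits $0$ before }\tau_\partial).
\]
Then $\psi_2>0$ on $(b,\infty)$, and there are $C,\gamma>0$ such that every probability
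measure $\mu$ on $(b,\infty)$ with $\mu\psi_1<\infty$ satisfies
\[
 \Bigl\|\P_\mu(V_t\in\cdot\mid t<\tau_\partial)-\frac{\nu(\cdot)}{\nu(b,\infty)}\Bigr\|_{\mathrm{TV}(\psi_1)}
 \le Ce^{-\gamma t}\,\frac{\mu\psi_1}{\mu\psi_2},\qquad t\ge0.
\]
\end{enumerate}
\end{theorem}

This contains the main result of \cite{SW}, their Theorem~1.1, which asserts (iii)
for some pair of weights with $\psi_1(x)\to\infty$ as $x\to\infty$.

\medskip\noindent
The proof in \cite{SW} follows Bertoin's treatment \cite{Ber97} of a L\'evy process in
a compact interval. It computes the resolvent of $V$, and establishes two forms of
irreducibility and several minorisations. It then combines the $R$-theory of
Tuominen and Tweedie \cite{TT} with a Tauberian theorem and Croft's lemma, and
compares $\sigma$ with the decay rates for compact intervals. The rate of convergence
comes from the criteria of Champagnat and Villemonais \cite{CV}. We use none of
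these steps, and no result of \cite{SW}. From \cite{Ber97} we keep the idea of
continuing the exit identities of a L\'evy process up to the first zero of its
scale function.

The principle behind our proof is well known: for a killed regenerative process,
an exponential tilt turns a defective renewal equation into a proper one. Glynn
and Thorisson \cite{GT} developed limit theory on this basis, and Cerf \cite{Cerf}
expressed Yaglom limits of Markov chains through their excursion measure. Bertoin
and Watson \cite{BW} found the Malthus exponent of a growth-fragmentation from the
Laplace transform of a return time. Cavalli \cite{Cav} applied their method to a
refracted L\'evy process without a lower barrier, and obtained exponential
convergence. The renewal estimate that we need goes back to Stone \cite{St65,St66}.

Our contribution is to show that Theorem~\ref{thm:main} fits this scheme, which
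takes three observations. First, up to a positive factor, $D^{(q)}(b)$ is the Laplace
exponent of the killed inverse local time at zero. Second, the spatial homogeneity
of $Y$ forces this exponent to vanish strictly inside its domain, with no need for
irreducibility. Third, by Kendall's identity, a single absolutely continuous jump
across zero makes the return time absolutely continuous.

\medskip\noindent
Section~\ref{s:exc} expresses $D^{(q)}$, $W_V^{(q)}$ and $\nu$ in terms of excursions, and
locates $\sigma$. Section~\ref{s:regen} introduces the regeneration cycle.
Section~\ref{s:long} solves the renewal equation and deduces Theorem~\ref{thm:main}.
A proof of the renewal estimate is included in Appendix~\ref{s:app}.

\section{Excursion identities and analytic properties}\label{s:exc}

The hypotheses of Theorem~\ref{thm:main} are in force from here on. We let $Q_t$ act on
functions on $[b,\infty)$. An expression containing $M_R$, for a random time $R$, is
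zero on $\{R=\infty\}$. Constants $C$ may change from line to line, but do not depend
on $x$, $t$, $f$ or $\mu$. The functional $M$ is multiplicative, non-increasing and at
most $1$. The last two properties give
\begin{equation}\label{eq:mono}
 e^{pt}M_t\le1+p\int_0^te^{ps}M_s\,ds,\qquad p>0,\ t\ge0.
\end{equation}

We recall the construction in \cite[Section~5]{NY}. The process $U$ is strong Markov,
has no positive jumps, and spends zero Lebesgue time at $0$. Under $\P_0$, it is the
concatenation of a Poisson point process of excursions with characteristic measure
$n$, up to and including the first infinite excursion. (If $X$ has bounded variation,
then $n$ is finite, and we index the successive excursions by a Poisson process.)
The strong Markov property holds under $n$.

Write $\tau=\tau_0^-$ and $T=\inf\{t\ge0:U_t=0\}$, except that under $n$ we let $T$ be the
length of the excursion. Under $n$, and under $\P_x$ for $x>0$, the path follows $X$ in
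$(0,\infty)$ until time $\tau$, which is finite by (R). It then jumps into $(-\infty,0)$ and
follows $Y$ until time $T$. Since $U$ is c\`adl\`ag, $n(T\wedge1)<\infty$ and
$n(\sup_{t<T}|U_t|>a)<\infty$ for $a>0$. Define
\begin{gather*}
 H_q(x)=\E_x[e^{-qT}M_T],\qquad
 G_qf(x)=\E_x\Bigl[\int_0^Te^{-qt}M_tf(U_t)\,dt\Bigr],\\
 N_qf=n\Bigl(\int_0^Te^{-qt}M_tf(U_t)\,dt\Bigr).
\end{gather*}
Note that $\psi_2=H_0$.

We use the following standard facts about the scale functions $W^{(q)}$ of $X$ or $Y$
\cite[Chapter~8]{Kyp}. For $q\ge0$, the function $e^{-\Phi(q)z}W^{(q)}(z)$ is strictly
increasing on $[0,\infty)$. With $W=W^{(0)}$, one has
$W^{(q)}=\sum_{k\ge0}q^kW^{*(k+1)}$ and $W^{*(k+1)}(z)\le z^kW(z)^{k+1}/k!$. Hence $W^{(q)}(z)$ is
entire in $q$ and jointly continuous for $z\ge0$, and $W^{(q)}(z)/W(z)\to1$ as
$z\downarrow0$, locally uniformly in $q$. Set
\[
 \rho=\inf\{p\ge0:w_{-p}\text{ has a zero in }(0,-b]\},\qquad \lambda=\min\{\kappa,\rho\}.
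\]
These facts show that $\rho>0$ and that $w_q>0$ on $(0,-b]$ for $q>-\rho$. They also show
that, if $\rho<\infty$, then $w_{-\rho}$ has a smallest zero $z_0$ in $(0,-b]$ and is positive on $(0,z_0)$.

The next identities are known for $q\ge0$ and $f\ge0$. For $u<0$ and $b\le b'<0$, the
exit problem and the resolvent of $Y$ \cite[Theorems~8.1 and~8.7]{Kyp} give
\begin{gather}
 \E_u\bigl[e^{-(q+q_Y)T};\,T<\tau_{b'}^-\bigr]=\frac{w_q(u-b')}{w_q(-b')},
 \qquad\text{so}\quad H_q(u)=\frac{w_q(u-b)}{w_q(-b)},\label{eq:exit}\\
 G_qf(u)=\int_b^0\bigl(H_q(u)w_q(-y)-w_q(u-y)\bigr)f(y)\,dy.\label{eq:resY}
\end{gather}
For the positive part of an excursion, \cite[Lemma~3.6 and Theorem~3.4]{NY} give
\begin{gather}
 n\Bigl(\int_0^\tau e^{-(q+q_X)t}f(U_t)\,dt\Bigr)=\int_0^\infty e^{-\phi_qy}f(y)\,dy,\label{eq:occ}\\
 n\bigl(e^{-(q+q_X)\tau}f(U_\tau,U_{\tau-})\bigr)=\iint f(u,v)\,K_q(du,dv).\label{eq:jump}
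\end{gather}
In fact, \eqref{eq:exit}--\eqref{eq:jump} hold for all $q>-\lambda$. By monotone
convergence, it is enough to consider bounded $f$, with compact support in $(0,\infty)$
for \eqref{eq:occ} and in $(-\infty,0)\times(0,\infty)$ for \eqref{eq:jump}. Each left-hand side is
then the Laplace transform of a positive measure, and each right-hand side is
analytic on $(-\lambda,\infty)$. The claim follows from Landau's theorem, which says that such
a transform is singular at its abscissa of convergence
\cite[Chapter~II, Theorem~5b]{Wid}.

Lastly, for $q\ge0$ and $x>0$, the $(q+q_X)$-resolvent of $X$ killed at $\tau$ has density
\[
 r_q(x,v)=e^{-\phi_qv}W_X^{(q+q_X)}(x)-W_X^{(q+q_X)}(x-v),\qquad v>0;
\]
see \cite[Corollary~8.8]{Kyp}. This is strictly positive, by the strict monotonicity
recalled above. The compensation formula for the jump at time $\tau$ gives
\begin{equation}\label{eq:Hpos}
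 H_q(x)=\iint r_q(x,v)H_q(u)\,\tilde\Pi_X(du,dv),\qquad x>0,\ q\ge0.
\end{equation}
Since $\Pi_X\neq0$, the measure $\tilde\Pi_X$ charges every strip $\{-a<u<0\}$ with $a>0$.
Therefore \eqref{eq:exit} and \eqref{eq:Hpos} show that $H_0>0$ on $(b,\infty)$.

\begin{lemma}[exponential bounds]\label{lem:bounds}
Let $0<p<\lambda$. Take $\theta>0$ with $\psi_X(\theta)<q_X-p$, which is possible as $p<\kappa$, and put
$\psi_1(x)=e^{\theta x}$. Then $N_{-p}1<\infty$, and for $x\ge b$ and $t\ge0$,
\[
 H_{-p}(x)\le C\psi_1(x),\qquad \E_x[M_t\psi_1(U_t);\,t<T]\le Ce^{-pt}\psi_1(x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:resY}, $G_{-p}1$ is bounded on $(-\infty,0]$. For $x>0$, comparison with $X$ gives
\begin{equation}\label{eq:chernoff}
 \E_x[M_t\psi_1(U_t);\,t<\tau]\le e^{(\psi_X(\theta)-q_X)t}\psi_1(x).
\end{equation}
As $\psi_1(U_t)\ge1$ before $\tau$, it follows that $\E_x[\int_0^\tau e^{pt}M_t\,dt]\le C\psi_1(x)$. By
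\eqref{eq:mono}, also $\E_x[e^{p\tau}M_\tau]\le C\psi_1(x)$. The Markov property at $\tau$ now gives
$G_{-p}1\le C\psi_1$ on $[b,\infty)$. Using \eqref{eq:mono} again, both $H_{-p}(x)$ and
$e^{pt}\E_x[M_t;\,t<T]$ are at most $1+pG_{-p}1(x)\le C\psi_1(x)$. Since $\psi_1(U_t)\le1$ for
$\tau\le t<T$, this and \eqref{eq:chernoff} prove the two inequalities.

We have $\theta<\phi_0$, so by \eqref{eq:occ} there is some $s>0$ with $n(M_s\psi_1(U_s);\,s<\tau)<\infty$.
The Markov property at time $s$ yields
\[
 e^{-ps}N_{-p}1\le n(T\wedge s)+C\,n\bigl(M_s\psi_1(U_s);\,s<\tau\bigr)+C\,n(T>s)<\infty.\qedhere
\]
\end{proof}

The central object is
\[
 \Theta(q)=n\bigl(1-e^{-qT}M_T\bigr).
\]
For complex $q$, the integrand satisfies
\[
 |1-e^{-qT}M_T|\le\Ind_{\{\tau_b^-<T\}}+(1+q_X+q_Y)(T\wedge1)+|q|\int_0^Te^{-t\Re q}M_t\,dt,
\]
where the first two terms on the right bound $1-M_T$. By Lemma~\ref{lem:bounds}, $\Theta(q)$
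converges absolutely and is analytic for $\Re q>-\lambda$. The same is true of $H_q(x)$.

\begin{proposition}\label{prop:id}
For $y\in[b,0)$ and $x>b$, the maps $q\mapsto D^{(q)}(y)$ and $q\mapsto W_V^{(q)}(x,b)$ extend
analytically to $q>-\lambda$. For such $q$, and $f\ge0$,
\begin{align}
 D^{(q)}(b)&=w_q(-b)\,\Theta(q),\label{eq:idD}\\
 W_V^{(q)}(x,b)&=w_q(-b)H_q(x)+\Ind_{\{x>0\}}W_X^{(q+q_X)}(x)D^{(q)}(b),\label{eq:idW}\\
 N_qf&=\int_0^\infty e^{-\phi_qy}f(y)\,dy+\int_b^0\bigl(D^{(q)}(y)-\Theta(q)w_q(-y)\bigr)f(y)\,dy.\label{eq:idN}
\end{align}
\end{proposition}

\begin{proof}
Let $q>-\lambda$. By \eqref{eq:occ}, $1-e^{-(q+q_X)\tau}$ is $n$-integrable, with integral
$(q+q_X)/\phi_q$. Subtract it from the integrand of $\Theta(q)$, and apply the Markov property
at $\tau$ and \eqref{eq:jump}. We get
\begin{equation}\label{eq:Theta}
 \Theta(q)=\frac{q+q_X}{\phi_q}+\iint\bigl(1-H_q(u)\bigr)K_q(du,dv),
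\end{equation}
with absolute convergence. By \eqref{eq:exit}, $w_q(-b)\Theta(q)$ equals the right-hand side
of \eqref{eq:D} at $y=b$. This proves \eqref{eq:idD} and provides the continuation of
$D^{(q)}(b)$. The same argument applies with any $y\in(b,0)$ as the barrier, because raising
the barrier does not decrease $\lambda$. So $D^{(q)}(y)$ is analytic, and given by \eqref{eq:D},
for all $q>-\lambda$.

For $x\le0$, \eqref{eq:idW} is \eqref{eq:exit}. For $x>0$ and $q\ge0$, subtracting
$W_X^{(q+q_X)}(x)D^{(q)}(b)$ from \eqref{eq:WV} leaves
$\iint r_q(x,v)w_q(u-b)\,\tilde\Pi_X(du,dv)$, which is $w_q(-b)H_q(x)$ by \eqref{eq:Hpos}. The
right-hand side of \eqref{eq:idW} is analytic for $q>-\lambda$, and so is the continuation
of $W_V^{(q)}(x,b)$.

Finally, splitting the excursion at $\tau$ gives
\[
 N_qf=\int_0^\infty e^{-\phi_qy}f(y)\,dy+\iint G_qf(u)\,K_q(du,dv).
\]
By \eqref{eq:resY} and Tonelli's theorem, the last term has density
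$\iint(H_q(u)w_q(-y)-w_q(u-y))\,K_q(du,dv)$ at $y\in(b,0)$. By \eqref{eq:D} and
\eqref{eq:Theta}, this equals $D^{(q)}(y)-\Theta(q)w_q(-y)$.
\end{proof}

For $q\ge0$ we have $H_q\le1$ and $W_X^{(q+q_X)}(x)\to\infty$ as $x\to\infty$. Thus \eqref{eq:idW} also
recovers the description of $D^{(q)}(b)$ in \cite{SW} as the limit of
$W_V^{(q)}(x,b)/W_X^{(q+q_X)}(x)$.

\begin{proposition}\label{prop:sigma}
We have $0<\sigma<\lambda$ and $\Theta(-\sigma)=0$. Consequently,
\begin{equation}\label{eq:hnu}
 W_V^{(-\sigma)}(x,b)=w_{-\sigma}(-b)\,H_{-\sigma}(x)\qquad\text{and}\qquad \nu f=N_{-\sigma}f.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:idD}, $\Theta(-p)$ and $D^{(-p)}(b)$ have the same zeros in $[0,\lambda)$. Since $w_0$ is
strictly increasing, \eqref{eq:Theta} gives $\Theta(0)>0$. It therefore suffices to show that
$p\mapsto\Theta(-p)$ has a zero in $[0,\lambda)$; then \eqref{eq:hnu} follows from \eqref{eq:idW} and
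\eqref{eq:idN}. If $\lambda=\kappa$, this is the hypothesis $\sigma<\kappa$.

Otherwise $\lambda=\rho<\infty$. Let $u\in(-z_0,0)$. Raising the barrier from $b$ to $-z_0$ and using
\eqref{eq:exit}, we find that
\[
 H_{-p}(u)\ge\frac{w_{-p}(u+z_0)}{w_{-p}(z_0)}\longrightarrow\infty,\qquad p\uparrow\rho,
\]
since the numerator has a positive limit and the denominator tends to zero through
positive values. Moreover, by \eqref{eq:jump},
\[
 \Theta(0)-\Theta(-p)\ge n\bigl((e^{p(T-\tau)}-1)M_T\bigr)=\iint\bigl(H_{-p}(u)-H_0(u)\bigr)K_0(du,dv).
\]
The integrand is non-negative, and $K_0$ charges $\{-z_0<u<0\}$. By monotone convergence,
$\Theta(-p)\to-\infty$ as $p\uparrow\rho$, and the intermediate value theorem provides a zero.
\end{proof}

\section{Regeneration properties}\label{s:regen}

The excursions from zero may accumulate, so we group them into cycles. Let $\Gamma$ be
the set of excursions which exceed level $1$. Under $\P_0$, the first of these ends at time
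\[
 S=\inf\{t>\tau_1^+:U_t=0\}.
\]
Put $B(q)=n(e^{-qT}M_T;\,\Gamma)$. We have $n(\Gamma)<\infty$, and $n(\Gamma)>0$ by \eqref{eq:occ}. The former,
with the absolute convergence of $\Theta$, shows that $B$ is finite and continuous on
$(-\lambda,\infty)$. The latter, with $H_0(1)>0$, shows that $B$ is positive.

Fix $\theta$ and $\psi_1$ as in Theorem~\ref{thm:main}(iii). By Proposition~\ref{prop:sigma} and
continuity, we can choose $p=\sigma+\varepsilon$ in $(\sigma,\lambda)$ such that
\[
 \psi_X(\theta)<q_X-p\qquad\text{and}\qquad\Theta(-p)+B(-p)>0.
\]
The two ingredients of the renewal equation are
\[
 F(dt)=e^{\sigma t}\,\E_0[M_S;\,S\in dt],\qquad z_f(t)=e^{\sigma t}\,\E_0[M_tf(U_t);\,t<S].
\]

\begin{lemma}\label{lem:cycle}
$F$ is a probability measure with $\int e^{\varepsilon t}F(dt)<\infty$. Moreover, $\nu\psi_1<\infty$, and
for $|f|\le\psi_1$,
\[
 |z_f(t)|\le Ce^{-\varepsilon t},\qquad\int_0^\infty z_f(t)\,dt=\frac{\nu f}{B(-\sigma)}.
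\]
\end{lemma}

\begin{proof}
Let $q\in\{-\sigma,-p\}$ and $f\ge0$. Write $(e_\ell)_{\ell>0}$ for the point process of excursions,
and set $\chi=e^{-qT}M_T\Ind_{\Gamma^c}$ and $P_\ell=\prod_{\ell'<\ell}\chi(e_{\ell'})$. As $1-\chi$ is $n$-integrable,
the exponential formula gives $\E_0[P_\ell]=e^{-\ell(\Theta(q)+B(q))}$. If $e_\ell$ starts at a time
$t<S$, then $P_\ell=e^{-qt}M_t$; for all other excursions, $P_\ell=0$. Summing over
excursions with the compensation formula, we obtain
\[
 \E_0[e^{-qS}M_S]=\frac{B(q)}{\Theta(q)+B(q)},\qquad
 \E_0\Bigl[\int_0^Se^{-qt}M_tf(U_t)\,dt\Bigr]=\frac{N_qf}{\Theta(q)+B(q)}.
\]
At $q=-\sigma$, these show that $F$ has mass one and that $\int z_f=\nu f/B(-\sigma)$. At $q=-p$,
they show that $\int e^{\varepsilon t}F(dt)$ and $J:=\E_0[\int_0^Se^{pt}M_t\,dt]$ are finite.

By \eqref{eq:mono}, both $e^{pt}\E_0[M_t;\,t<\tau_1^+]$ and $\E_0[e^{p\tau_1^+}M_{\tau_1^+}]$ are at most $1+pJ$.
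Before $\tau_1^+$ we have $U\le1$, and at that time $U=1$. The Markov property and
Lemma~\ref{lem:bounds}, at $x=1$, therefore give
\[
 \E_0[M_t\psi_1(U_t);\,t<S]\le e^\theta\,\E_0[M_t;\,t<\tau_1^+]
 +C\,\E_0\bigl[M_{\tau_1^+}e^{-p(t-\tau_1^+)}\bigr]\le Ce^{-pt}.
\]
This is the bound on $z_f$. Taking $f=\psi_1$ shows that $\nu\psi_1<\infty$, and the formula for
$\int z_f$ extends to signed $f$ by linearity.
\end{proof}

The next lemma is the only place where (A) is needed.

\begin{lemma}\label{lem:ac}
$F$ has a non-zero absolutely continuous part.
\end{lemma}

\begin{proof}
By the Markov property at $\tau_1^+$, the measure $e^{-\sigma t}F(dt)$ is the convolution of a
non-zero measure with $\E_1[M_T;\,T\in\cdot\,]$, so it is enough to consider the latter. Apply
the compensation formula to the jump at time $\tau$, and keep only the part $\pi_X(z)\,dz$ of
$\Pi_X$. For Borel sets $I$, this gives $\E_1[M_T;\,T\in I]\ge m(I)$, where
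\[
 m(I)=\int_0^\infty e^{-q_Xs}\,\E_1\Bigl[\int_{-\infty}^0\pi_X(u-U_s)\,\E_u[M_T;\,s+T\in I]\,du;\ s<\tau\Bigr]ds.
\]
The total mass of $m$ is $\int_0^\infty\!\int_b^0r_0(1,v)H_0(u)\pi_X(u-v)\,du\,dv$. It is positive, because
$r_0(1,v)H_0(u)>0$ on the domain of integration and $\pi_X$ is not almost everywhere zero.

For $x>0$, the law of $T$ under $\P_{-x}$ is that of the first passage time above $x$ of $Y$
started at zero. Kendall's identity \cite[Corollary~VII.3]{Ber96} states that
\[
 t\,\P_{-x}(T\in dt)\,dx=x\,\P_0(Y_t\in dx)\,dt,\qquad x,t>0.
\]
If $I$ is Lebesgue-null, it follows that, for each $s$, we have $\P_u(s+T\in I)=0$ for almost
every $u<0$. Hence $m(I)=0$, and $m$ is absolutely continuous.
\end{proof}

\section{Long-term behaviour, invariant function and invariant measure}\label{s:long}

The theorem will follow from a single estimate.

\begin{proposition}\label{prop:conv}
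There are $c,C,\gamma>0$ such that, for all $x\ge b$, $t\ge0$ and measurable $f$ with $|f|\le\psi_1$,
\begin{equation}\label{eq:conv}
 \bigl|e^{\sigma t}Q_tf(x)-c\,H_{-\sigma}(x)\,\nu f\bigr|\le Ce^{-\gamma t}\psi_1(x).
\end{equation}
\end{proposition}

\begin{proof}
By linearity and monotone convergence, we may assume that $f$ is bounded. Let
$Z(t)=e^{\sigma t}Q_tf(0)$ for $t\ge0$, and $Z(t)=0$ for $t<0$. The Markov property at $S$ gives
\[
 Z(t)=z_f(t)+\int_{[0,t]}Z(t-s)\,F(ds),\qquad t\ge0.
\]
By Lemmas~\ref{lem:cycle} and~\ref{lem:ac}, the renewal estimate of Lemma~\ref{lem:renewal}
applies. It provides $c,C>0$ and $\gamma\in(0,\varepsilon)$, independent of $f$, such that
$|Z(t)-c\,\nu f|\le Ce^{-\gamma t}$ for $t\ge0$. Since $|\nu f|\le\nu\psi_1$, this extends to $t<0$ after
enlarging $C$. Now the Markov property at $T$ gives
\[
 e^{\sigma t}Q_tf(x)-c\,H_{-\sigma}(x)\,\nu f
 =e^{\sigma t}\E_x[M_tf(U_t);\,t<T]+\E_x\bigl[e^{\sigma T}M_T\bigl(Z(t-T)-c\,\nu f\bigr)\bigr].
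\]
By Lemma~\ref{lem:bounds}, the first term is bounded in absolute value by $Ce^{-\varepsilon t}\psi_1(x)$,
and the second by $Ce^{-\gamma t}H_{-p}(x)\le Ce^{-\gamma t}\psi_1(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\psi_1\ge e^{\theta b}$ on $[b,\infty)$, so \eqref{eq:conv} applies to bounded functions after scaling.

(i) Proposition~\ref{prop:sigma} gives $\sigma>0$. The function $W_V^{(-\sigma)}(\cdot,b)$ is positive on
$(b,\infty)$ by \eqref{eq:hnu}, because $w_{-\sigma}(-b)>0$ and $H_{-\sigma}\ge H_0>0$. The measure $\nu$ is
positive by \eqref{eq:hnu}, is visibly non-zero on $(0,\infty)$, and is finite as $\nu\psi_1<\infty$.

(ii) Fix $s\ge0$ and a bounded $f$. We let $t\to\infty$ in
\[
 e^{\sigma t}Q_t(Q_sf)=e^{-\sigma s}\,e^{\sigma(t+s)}Q_{t+s}f=Q_s(e^{\sigma t}Q_tf).
\]
By \eqref{eq:conv}, the first equality, evaluated at $0$, becomes $\nu Q_sf=e^{-\sigma s}\nu f$. In the
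second, take $f=1$. From \eqref{eq:conv} and $H_{-\sigma}\le C\psi_1$, we have $e^{\sigma t}Q_t1\le C\psi_1$ and
$Q_s\psi_1<\infty$. Dominated convergence then gives $Q_sH_{-\sigma}(x)=e^{-\sigma s}H_{-\sigma}(x)$ for every
$x\ge b$. By \eqref{eq:hnu}, this is the claim for $W_V^{(-\sigma)}(\cdot,b)$.

(iii) We have already seen that $\psi_2=H_0>0$ on $(b,\infty)$. Since $Q_t1(0)$ is non-increasing
and $e^{\sigma t}Q_t1(0)\to c\,\nu1>0$, there is $\delta>0$ such that $Q_t1(0)\ge\delta e^{-\sigma t}$ for all
$t\ge0$. As $M$ is non-increasing,
\[
 Q_t1(x)\ge\E_x[M_{T+t}]=\psi_2(x)\,Q_t1(0)\ge\delta e^{-\sigma t}\psi_2(x).
\]
Given $|f|\le\psi_1$, put $\bar f=f-\nu f/\nu1$. Then $\nu\bar f=0$ and $|\bar f|\le C\psi_1$, so \eqref{eq:conv} gives
$|\mu Q_t\bar f|\le Ce^{-(\sigma+\gamma)t}\mu\psi_1$. Therefore
\[
 \Bigl|\E_\mu[f(V_t)\mid t<\tau_\partial]-\frac{\nu f}{\nu1}\Bigr|
 =\frac{|\mu Q_t\bar f|}{\mu Q_t1}\le\frac C\delta\,e^{-\gamma t}\,\frac{\mu\psi_1}{\mu\psi_2}.
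\]
Taking the supremum over $f$ completes the proof.
\end{proof}

\appendix
\section{An exponential renewal estimate}\label{s:app}

The following result is classical \cite{St65,St66}; see also \cite[Section~VII.2]{Asm}.
We prove it, by Stone's method, to make clear that the constants do not depend on $z$.

\begin{lemma}\label{lem:renewal}
Let $F$ be a probability measure on $[0,\infty)$ with a non-zero absolutely continuous part,
and suppose that $\int e^{\varepsilon t}F(dt)<\infty$ for some $\varepsilon>0$. Then there are $c,C>0$ and
$\gamma\in(0,\varepsilon)$ with the following property. Suppose that $z$ and $Z$ are measurable functions
on $[0,\infty)$ such that $Z=z+F*Z$, $|z(t)|\le e^{-\varepsilon t}$, and $e^{-\beta t}Z(t)$ is bounded for some
$\beta>0$. Then
\[
 \Bigl|Z(t)-c\int_0^\infty z(s)\,ds\Bigr|\le Ce^{-\gamma t},\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
Write $F(dt)=f_1(t)\,dt+F_2(dt)$, where $F_2$ is a positive measure and $f_1\ge0$ is bounded, has
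compact support and has positive integral. As $F_2$ has mass less than one, we may
decrease $\varepsilon$ so that $\int e^{\varepsilon t}F_2(dt)<1$. Then $R=\sum_{k\ge0}F_2^{*k}$ satisfies
$\int e^{\varepsilon t}R(dt)<\infty$. Iterating the equation $Z=(z+f_1*Z)+F_2*Z$ gives
\[
 Z=y+g*Z,\qquad\text{where } y=R*z \text{ and } g=R*f_1.
\]
Here $g$ is a probability density, and $|y(t)|+g(t)\le Ce^{-\varepsilon t}$.

The Laplace transforms $\hat g$ and $\hat y$ are analytic for $\Re s>-\varepsilon$. In the half-plane
$\Re s\ge-\varepsilon/2$ they are bounded, and $\hat g(s)\to0$ as $|s|\to\infty$ by the Riemann--Lebesgue
lemma. So $1-\hat g$ has finitely many zeros there. Since $g$ is a density, $|\hat g(s)|<1$ when
$\Re s\ge0$ and $s\ne0$. We can therefore choose $\gamma\in(0,\varepsilon/2)$, depending only on $F$, so that
$s=0$ is the only zero of $1-\hat g$ in $\Re s\ge-\gamma$. This zero is simple, with derivative
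$a:=\int tg(t)\,dt>0$.

The function $Z-y=g*Z$ is continuous, and its Laplace transform is $\hat g\hat y/(1-\hat g)$ for
$\Re s>\beta$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $\hat g\hat y$ is
integrable on each vertical line in $\Re s\ge-\gamma$, with a bound independent of $z$. We may
thus invert the transform on the line $\Re s=\beta+1$, and move the line to $\Re s=-\gamma$,
crossing the pole at zero:
\[
 Z(t)-y(t)=\frac{\hat y(0)}{a}+\frac1{2\pi i}\int_{\Re s=-\gamma}e^{st}\,\frac{\hat g(s)\hat y(s)}{1-\hat g(s)}\,ds.
\]
On this line $|1-\hat g|$ is bounded away from zero, so the integral is at most $Ce^{-\gamma t}$ in
absolute value. Since $\hat y(0)=R[0,\infty)\int z$, the lemma holds with $c=R[0,\infty)/a$.
\end{proof}

\end{document}
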